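\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\h}{^{\mathrm h}}
\newcommand{\Kb}{\overline K}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gal}{Gal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{Ultrapowers and tame henselian rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuhlmann's theorem that an immediate function field in one variable over a tame valued field is henselian rational. An extension of constants inside an ultrapower turns the immediate extension into one whose value group grows by a copy of $\Z$, and a dimension count shows that this copy of $\Z$ detects the henselian generators. Their existence over the algebraic closure and their descent both follow. The argument is the same in every rank and every characteristic.
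\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection*{Motivation}
This note is about the following theorem of Kuhlmann \cite{K19}, a basic ingredient of the model theory of tame fields \cite{K16}.

\medskip
\emph{Let $K$ be a tame valued field and let $L/K$ be an immediate extension, finitely generated and of transcendence degree $1$. Then $L$ has the same henselization as $K(t)$ for some $t\in L$ transcendental over $K$.}
\medskip

Kuhlmann reduces it to rank one and then to towers of cyclic extensions of degree $p$. He treats these by normal forms, separately in equal and in mixed characteristic, and descends to the tame field by means of the theory of relative approximation degrees that he developed with Vlahu \cite{KV}. Temkin \cite{T} proved the case of an algebraically closed ground field by a study of one-dimensional analytic fields. Recently Ducros and Loeser \cite{DL} found a geometric proof of the whole theorem. It uses the generalized stability theorem \cite{K10} and the stable completions of Hrushovski and Loeser, and goes through triangulations of curves and a descent theorem for open polydiscs, based on a theory of Nash functions.

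\subsection*{Our results}
We prove the theorem (Theorem \ref{main}) from textbook valuation theory and Robinson's model completeness theorem. There is no reduction of the rank, no analysis of extensions of degree $p$ and no geometry of curves. The one case of the stability theorem that we need is proved here.

The idea is as follows. Let $M$ be an immediate function field in one variable over an algebraically closed field $C$ with value group $\Gamma$. A maximal immediate extension of $M$ has a $C$-embedding $\iota$ into an ultrapower $C^*$; let $\Omega$ be its image. Inside $M^*$ we form
\[F=\Omega M\qquad\text{and}\qquad \delta f=f-\iota(f)\quad(f\in M).\]
The group $\abs{F^\times}/\Gamma$ turns out to be infinite cyclic. We show (Theorem \ref{criterion}):
\begin{itemize}
\item[$\diamond$] an element $t\in M$ satisfies $M\h=C(t)\h$ if and only if $\abs{\delta t}$ generates this group;
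\item[$\diamond$] such elements exist: almost every component of an element of $F$ whose value generates the group is one.
\end{itemize}
Since $\delta$ is $C$-linear, the criterion is easy to test on a trace. This gives the descent to a tame field (Theorem \ref{descent}).

Several of the ideas come from earlier work. The closest is \cite[Section 8]{DL}. There Ducros and Loeser pass to a maximally complete ground field, apply the stability theorem, and come back by model completeness. We borrow this strategy, but apply it to a single valuation instead of a whole curve. Descending by a trace $\mathrm{Tr}(at)$, with $a$ chosen to prevent cancellation, is the method used by Kuhlmann and Vlahu in rank one \cite[Theorem 14.5]{KV}. The class of $\abs{\delta f}$ plays the role of their relative approximation degree, which Dutta and Ghosh \cite{DG} also read, for polynomials, from an auxiliary monomial valuation. Theorem \ref{stability} is a special case of the main result of \cite{K10} (see also \cite[Appendix]{DHLY}), and comparing spaces of functions with their reductions, as we do to prove it, is a classical method in the theory of constant reductions, see \cite{GMP}. What we add is the field $F$ and the criterion above, which handle existence and descent together in arbitrary rank.

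\subsection*{Structure of this manuscript}
Section \ref{s-reminders} lists the classical facts we use. Section \ref{s-count} contains the dimension count. Section \ref{s-ultra} proves the criterion and settles the algebraically closed case, and Section \ref{s-descent} is the descent. Section \ref{s-main} deduces the theorem, together with Kuhlmann's extension of it to separably tame fields.

\section{Valued fields: reminders and basic facts}\label{s-reminders}

Valuations have arbitrary rank and are written multiplicatively. The residue map is denoted by $\res$. An extension is \emph{immediate} if it changes neither the value group nor the residue field. For \ref{henselization}--\ref{tame} we refer to \cite{E} and \cite[Chapters 3 and 5]{EP}.

\subsection{Henselizations}\label{henselization}
A subfield $E$ of an algebraically closed valued field is contained in a smallest henselian subfield, its henselization $E\h$, which is immediate and separable algebraic over $E$. Any algebraic extension of $E\h$ is henselian, and its $E\h$-automorphisms are isometric.

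\subsection{Finite extensions}\label{finite}
Let $E$ be a valued field and $F/E$ an extension of finite degree $n$. Let $\abs\cdot_1,\dots,\abs\cdot_r$ be the extensions of the valuation to $F$, with ramification indices $e_i$ and henselizations $F_i\h$. Set $n_i=[F_i\h:E\h]$. One has $F\otimes_EE\h=\prod F_i\h$, and consequently:
\begin{itemize}
\item[(a)] $n=\sum n_i$, with $n_i\geq e_i$ for all $i$;
\item[(b)] the absolute values of the roots of the characteristic polynomial of $f\in F$ over $E$ are the $\abs f_i$, the $i$-th one being repeated $n_i$ times.
\end{itemize}
By weak approximation, there is an element of $F$ that is integral for all the $\abs\cdot_i$ and has a prescribed residue for each of them.

\subsection{Tame extensions}\label{tame}
A finite extension $K'$ of a henselian field $K$ is \emph{tamely ramified} if the residue extension is separable, the ramification index is invertible in the residue field, and $[K':K]$ is the product of the ramification index and the residue degree. Such an extension is separable. If it is Galois, its ramification group is trivial: the identity is the only $\sigma\in\Gal(K'/K)$ such that $\abs{\sigma a-a}<\abs a$ for all non-zero $a\in K'$.

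A \emph{tame field} is a henselian field whose finite extensions are all tamely ramified.

\subsection{Spherical completeness}\label{spherical}
Every valued field has a maximal immediate extension, and this extension is \emph{spherically complete}: any chain of closed balls has a common point (Krull, Kaplansky; see \cite{Ka}).

In a spherically complete field $\Omega$, the same holds for a chain of sets $\{\lambda\in\Omega:\abs{\lambda-a}\leq\rho\}$ with radii $\rho$ in an ordered group containing $\abs{\Omega^\times}$. This is clear if the chain has a smallest member. If not, choose for each member $D$ a member $D'\subsetneq D$ and points $a\in D'$, $b\in D\setminus D'$. The closed ball with center $a$ and radius $\abs{a-b}$ lies between $D'$ and $D$. These balls meet pairwise, so they form a chain and have a common point.

\subsection{Model completeness}\label{robinson}
We use Robinson's theorem \cite{R} in the following form. Let $C$ be algebraically closed and non-trivially valued. If a finite system of conditions $P=Q$, $\abs P\leq\abs Q$, $\abs P<\abs Q$, with $P,Q$ polynomials over $C$, has a solution in a valued extension of $C$, then it has one in $C$.

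\medskip
The next two lemmas are also standard; we include their proofs.

\begin{lemm}\label{hensel-root}
Let $E$ be a valued field. Call an element $z$ of a valued extension of $E$ a \emph{Hensel root} over $E$ if $\abs z<1$ and $z$ is a root of a monic $P\in E[Z]$ with integral coefficients and $\abs{P'(0)}=1$. Every Hensel root over $E$ lies in $E\h$, and every finite subextension $F$ of $E\h/E$ is generated by a Hensel root.
\end{lemm}

\begin{proof}
For $z$ and $P$ as in the statement, $0$ is a simple root of the reduction of $P$. So $z$ is the only root of $P$ of absolute value $<1$, and it lies in $E\h$ by Hensel's lemma.

For the second assertion we use \ref{finite}, with $\abs\cdot_1$ the valuation induced by $E\h$, so that $n_1=1$. Choose $z\in F$ with $\abs z_1<1$ and $\abs z_i=1$ for $i>1$. By \ref{finite}(b), its characteristic polynomial $P$ has one root of absolute value $<1$ and $n-1$ roots of absolute value $1$. Hence $z$ is a Hensel root. As $P$ has a simple root and is a power of the minimal polynomial of $z$, the two polynomials are equal and $F=E(z)$.
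\end{proof}

\begin{lemm}\label{orthogonal}
Let $V$ be a finite-dimensional vector space over a spherically complete field $\Omega$, with an ultrametric norm whose non-zero values lie in an ordered group containing $\abs{\Omega^\times}$. Then $V$ has a basis $(u_j)$ which is \emph{orthogonal}: $\norm{\sum\lambda_ju_j}=\max\abs{\lambda_j}\,\norm{u_j}$ for all scalars $\lambda_j$.
\end{lemm}

\begin{proof}
Let $W$ be a subspace with an orthogonal basis and let $f\in V\setminus W$. For $g\in W$ set
\[B_g=\{h\in W:\norm{f-h}\leq\norm{f-g}\}=\{h\in W:\norm{h-g}\leq\norm{f-g}\}.\]
By the first description the $B_g$ form a chain. By the second, each is a product of balls in the coordinates of the orthogonal basis. Applying \ref{spherical} to each coordinate gives a common point $h$. Then $u=f-h$ satisfies $\norm{u+g}\geq\norm u$, and therefore $\norm{u+g}=\max(\norm u,\norm g)$, for all $g\in W$. We add $u$ to the basis and conclude by induction.
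\end{proof}

\begin{defi}
Let $L/K$ be an extension of valued fields of transcendence degree $1$. A \emph{henselian generator} of $L/K$ is an element $t\in L$ such that $L\subset K(t)\h$, that is, $K(t)\h=L\h$. Such a $t$ is transcendental over $K$. An isometric automorphism of $L$ mapping $K$ onto itself permutes the henselian generators.
\end{defi}

\section{Function fields with a larger value group}\label{s-count}

\begin{theo}\label{stability}
Let $\Omega$ be an algebraically closed, spherically complete valued field with value group $\Gamma$ and residue field $k$. Let $F$ be a finitely generated valued extension of $\Omega$ of transcendence degree $1$, with $\abs{F^\times}\neq\Gamma$.
\begin{enumerate}
\item The residue field of $F$ is $k$, and $\abs{F^\times}/\Gamma$ is infinite cyclic.
\item Every $T\in F^\times$ whose value generates $\abs{F^\times}/\Gamma$ is a henselian generator of $F/\Omega$.
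\end{enumerate}
\end{theo}

\begin{proof}
Let $T\in F^\times$ with $\abs T\notin\Gamma$ and set $E=\Omega(T)$. As $\Gamma$ is divisible, $\abs{F^\times}/\Gamma$ is torsion-free. So the non-zero monomials of a polynomial in $T$ over $\Omega$ have distinct values, and the value of the polynomial is the largest of them. Hence $T$ is transcendental, and $E$ has value group $\Gamma\times\abs T^{\Z}$ and residue field $k$. Since $F/E$ is finite and $k$ is algebraically closed, (1) follows.

Assume now that $\abs T$ generates $\abs{F^\times}/\Gamma$. We use the notation of \ref{finite}, with $\abs\cdot_1$ the given valuation, so that $e_1=1$. The valuation $\abs\cdot_i$ has residue field $k$ and value group $\Gamma\times\abs T^{(1/e_i)\Z}$. It suffices to prove that
\[n\leq\sum e_i,\]
for then \ref{finite}(a) gives $n_1=e_1=1$. We equip $F$ with the norm $\norm f=\max_i\abs f_i$.

\subsubsection{Spaces of bounded degree}
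Let $b_1,\dots,b_n$ be a basis of $F$ over $E$. After multiplying it by a common denominator of its structure constants, we can assume that these lie in $\Omega[T]$; let the integer $d$ bound their degrees. For $m\geq1$, let $V_m$ be the set of sums $\sum g_jb_j$ with $g_j\in\Omega[T]$ of degree $<m$. It has dimension $mn$ over $\Omega$.

Let $f\in V_m$ be non-zero. The matrix of multiplication by $f$ has entries in $\Omega[T]$ of degree $\leq m+d$. So its characteristic polynomial $Z^n+a_1Z^{n-1}+\dots+a_n$ has coefficients $a_j\in\Omega[T]$ of degree $\leq j(m+d)$. By \ref{finite}(b), $\norm f$ is the largest absolute value of a root, which is $\max_j\abs{a_j}^{1/j}$. Therefore $\norm f\in\Gamma\cdot\abs T^q$ for some rational number $q\in[0,m+d]$.

By Lemma \ref{orthogonal} and rescaling, $V_m$ thus has an orthogonal basis in which every vector has norm $\abs T^q$ for some $q\in\Q\cap[0,m+d]$.

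\subsubsection{Counting the basis vectors}
Fix $q$ and set $I_q=\{i:e_iq\in\Z\}$. We claim that at most $\#I_q$ basis vectors have norm $\abs T^q$. For $i\in I_q$ choose $\pi_i\in F$ with $\abs{\pi_i}_i=\abs T^q$. To a basis vector $u$ of norm $\abs T^q$ attach the family of residues $(\res_i(u/\pi_i))_i\in k^{I_q}$.

Suppose that these families satisfy a non-trivial $k$-linear relation. Lifting it, we get $f=\sum\lambda_uu$ with $\lambda_u\in\Omega$ and $\max\abs{\lambda_u}=1$, such that $\abs f_i<\abs T^q$ for all $i\in I_q$. The same strict inequality holds for $i\notin I_q$, because $\abs T^q$ is then not a value of $\abs\cdot_i$. So $\norm f<\abs T^q$, which contradicts orthogonality and proves the claim.

Summing over $q$, we obtain
\[mn\leq\sum_{q\in\Q\cap[0,m+d]}\#I_q=\sum_{i=1}^r\bigl(e_i(m+d)+1\bigr).\]
Dividing by $m$ and letting $m$ tend to infinity gives $n\leq\sum e_i$.
\end{proof}

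\section{Henselian generators over an algebraically closed field}\label{s-ultra}

In this section $C$ is an algebraically closed valued field with value group $\Gamma$ and residue field $k$, and $M$ is an immediate, finitely generated extension of $C$ of transcendence degree $1$. Immediacy implies:
\begin{equation}\label{closer}
\text{for $f\in M\setminus C$ and $a\in C$, there is $b\in C$ with $\abs{f-b}<\abs{f-a}$.}
\end{equation}
In particular the valuation of $C$ is non-trivial. Let $N$ be a maximal immediate extension of $M$. It is spherically complete. It is also algebraically closed: since $\Gamma$ is divisible and $k$ is algebraically closed, every algebraic extension of $N$ is immediate.

\subsection{An embedding into an ultrapower}
Let $I$ be the set of finite subsets of $N$. For $i\in I$, \ref{robinson} gives a map $\varphi_i\colon i\to C$ which is the identity on $i\cap C$ and preserves every relation $a+b=c$, $ab=c$, $\abs a\leq\abs b$ or $\abs a<\abs b$ that holds between elements of $i$. Extend $\varphi_i$ by $0$ to $N$. Choose an ultrafilter on $I$ containing the sets $\{i:a\in i\}$ for all $a\in N$. The words ``almost all'' refer to this ultrafilter, and $C^*\subset M^*\subset N^*$ are the corresponding ultrapowers. We view $N$ inside $N^*$, and $\Gamma$ inside its value group, through constant families. Henselizations are taken in the algebraically closed field $N^*$.

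By construction, $a\mapsto(\varphi_i(a))_i$ is a $C$-embedding of valued fields
\[\iota\colon N\longrightarrow C^*.\]
One has $\abs{\iota(a)}=\abs a$, since $\abs a=\abs c$ for some $c\in C$. The field $\Omega=\iota(N)$ contains $C$, is algebraically closed and spherically complete, and has value group $\Gamma$ and residue field $k$.

Let $F=\Omega M\subset M^*$ be the compositum. It is finitely generated over $\Omega$, of transcendence degree at most $1$. The map
\[\delta\colon M\longrightarrow F,\qquad f\longmapsto f-\iota(f)\]
is $C$-linear, and $\Omega(f)=\Omega(\delta f)$ for all $f\in M$.

\begin{lemm}\label{new-value}
Let $f_1,\dots,f_m\in M\setminus C$, with $m\geq1$. The $\delta f_j$ are non-zero, and $\abs{\delta f_1}\cdots\abs{\delta f_m}\notin\Gamma$.
\end{lemm}

\begin{proof}
For $f$, $a$ and $b$ as in \eqref{closer} we have $\delta f=(f-b)-\iota(f-b)$, so $\abs{\delta f}\leq\abs{f-b}$. Hence
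\begin{equation}\label{small}
\abs{\delta f}<\abs{f-a}\quad\text{for all $f\in M\setminus C$ and $a\in C$.}
\end{equation}
Now $\delta f_j$ is represented by the family $(f_j-\varphi_i(f_j))_i$, whose terms are non-zero. If the product were an element $\gamma$ of $\Gamma$, then for almost all $i$ we would have, by \eqref{small},
\[\gamma=\prod_j\abs{f_j-\varphi_i(f_j)}>\prod_j\abs{\delta f_j}=\gamma.\qedhere\]
\end{proof}

In particular $\abs{F^\times}\neq\Gamma$. So $F/\Omega$ has transcendence degree $1$, and Theorem \ref{stability} applies to it.

\begin{lemm}\label{specialization}
Let $T$ be a henselian generator of $F/\Omega$, represented by a family $(T_i)$ of elements of $M$. Then $T_i$ is a henselian generator of $M/C$ for almost all $i$.
\end{lemm}

\begin{proof}
By Lemma \ref{hensel-root}, $F=\Omega(T,z)$ for a Hensel root $z$ over $\Omega(T)$, with polynomial $P$. Represent $z$ by a family $(z_i)$ in $M$. Since $\Omega\subset C^*$, every element of $\Omega(T)$ is represented by a family whose $i$-th term lies in $C(T_i)$, and every element of $F$ by a family whose $i$-th term lies in $C(T_i,z_i)$.

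Apply the first remark to the coefficients of $P$. We get monic polynomials $P_i\in C(T_i)[Z]$ such that, for almost all $i$, the coefficients of $P_i$ are integral and
\[P_i(z_i)=0,\qquad\abs{P_i'(0)}=1,\qquad\abs{z_i}<1.\]
For these $i$, Lemma \ref{hensel-root} gives $z_i\in C(T_i)\h$. Apply the second remark to finitely many generators of $M$ over $C$, which are constant families. They lie in $C(T_i,z_i)$ for almost all $i$. Hence $M\subset C(T_i)\h$ for almost all $i$.
\end{proof}

\begin{theo}\label{criterion}
With the above notation, the following hold.
\begin{enumerate}
\item The extension $M/C$ has a henselian generator.
\item An element $t\in M$ is a henselian generator of $M/C$ if and only if $\delta t\neq0$ and $\abs{\delta t}$ generates $\abs{F^\times}/\Gamma$.
\item If $t$ and $u$ are henselian generators of $M/C$, there is $c\in C^\times$ with $\abs{\delta u-c\,\delta t}<\abs{c\,\delta t}$.
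\end{enumerate}
\end{theo}

\begin{proof}
Assertion (1) follows from Theorem \ref{stability} and Lemma \ref{specialization}.

\subsubsection{Proof of (2)}
If $M\subset C(t)\h$, then $t\notin C$ and $F\subset\Omega(t)\h=\Omega(\delta t)\h$. Since $\abs{\delta t}\notin\Gamma$, the last field has value group $\Gamma\times\abs{\delta t}^{\Z}$. Conversely, if $\abs{\delta t}$ generates $\abs{F^\times}/\Gamma$, then $F\subset\Omega(\delta t)\h=\Omega(t)\h$ by Theorem \ref{stability}. We then apply Lemma \ref{specialization} to the constant family $T_i=t$.

\subsubsection{Proof of (3)}
By (2), $\abs{\delta u}$ and $\abs{\delta t}$ both generate the infinite cyclic group $\abs{F^\times}/\Gamma$. So their product or their quotient lies in $\Gamma$, and by Lemma \ref{new-value} it is the quotient. Since $F$ and $C$ have the same residue field, there is then $c\in C^\times$ with $\abs{\delta u/\delta t-c}<\abs c$.
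\end{proof}

\section{Tame descent of henselian generators}\label{s-descent}

\subsection{Extension of constants}\label{setting}
Let $K$ be a henselian field and let $L$ be an immediate, finitely generated extension of $K$ of transcendence degree $1$. Extend the valuation to an algebraic closure of $L$, and let $\Kb$ be the algebraic closure of $K$ in it. The field $M=L\Kb$ is algebraic over $L$. So its value group is torsion modulo $\abs{K^\times}$, and its residue field is algebraic over that of $K$. Therefore $M$ is immediate over $C=\Kb$, and we can use the results and notation of Section \ref{s-ultra}.

\begin{theo}\label{descent}
Assume that $L\h$ and $\Kb$ are linearly disjoint over $K$, and that $M/\Kb$ has a henselian generator $t\in LK'$, where $K'/K$ is finite, Galois and tamely ramified. Then $L/K$ has a henselian generator.
\end{theo}

\begin{proof}
Set $G=\Gal(K'/K)=\Gal(LK'/L)$. We look for a generator of the form $\sum_{\sigma\in G}\sigma(at)$ with $a\in K'$.

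\subsubsection{The conjugates of $t$}
Each $\sigma\in G$ lifts to a $K$-automorphism of $\Kb$, and then to an $L\h$-automorphism of $L\h\Kb=L\h\otimes_K\Kb$. This lift is isometric and maps $M$ and $\Kb$ onto themselves. So $\sigma t$ is a henselian generator of $M/\Kb$. By Theorem \ref{criterion}(3) there is $c_\sigma\in\Kb^\times$ with
\begin{equation}\label{conjugates}
\abs{\delta(\sigma t)-c_\sigma\,\delta t}<\abs{c_\sigma\,\delta t}.
\end{equation}
Let $c$ be one of the $c_\sigma$ of largest absolute value.

\subsubsection{The choice of $a$}
For $\sigma\in G$, the map $\chi_\sigma\colon a\mapsto\res(\sigma(a)/a)$ is a character $K'^\times\to k^\times$. If $\chi_\sigma=\chi_\tau$, then $\abs{\tau^{-1}\sigma a-a}<\abs a$ for all $a\neq0$, so $\sigma=\tau$ by \ref{tame}. Distinct characters are linearly independent, so there is $a\in K'^\times$ with $\sum_\sigma\res(c_\sigma/c)\chi_\sigma(a)\neq0$. This means that
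\[\Bigl|\sum_\sigma\sigma(a)c_\sigma\Bigr|=\abs{ac}.\]

\subsubsection{Conclusion}
Set $s=\sum_\sigma\sigma(at)\in L$. By the $\Kb$-linearity of $\delta$ and by \eqref{conjugates},
\[\Bigl|\delta s-\Bigl(\sum_\sigma\sigma(a)c_\sigma\Bigr)\delta t\Bigr|<\abs{ac\,\delta t}.\]
Hence $\abs{\delta s}=\abs{ac}\,\abs{\delta t}$, and $s$ is a henselian generator of $M/\Kb$ by Theorem \ref{criterion}(2).

The field $K(s)\h\Kb$ is henselian and contains $\Kb(s)$, so it contains $M$, and therefore $L\h$. By linear disjointness, the inclusion $K(s)\h\otimes_K\Kb\subset L\h\otimes_K\Kb$ is thus an equality. It follows that $K(s)\h=L\h$.
\end{proof}

\section{Tame henselian rationality and a complement}\label{s-main}

\begin{theo}[Kuhlmann]\label{main}
Let $K$ be a tame valued field and let $L/K$ be an immediate extension, finitely generated and of transcendence degree $1$. Then $K(t)\h=L\h$ for some $t\in L$ transcendental over $K$.
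\end{theo}

\begin{proof}
We are in the situation of \ref{setting}. Since $K$ is tame, $\Kb/K$ is Galois. A finite subextension of $L\h/K$ is both immediate and tamely ramified, hence trivial. So $L\h\cap\Kb=K$, and $L\h$ and $\Kb$ are linearly disjoint over $K$.

By Theorem \ref{criterion}(1), $L\Kb/\Kb$ has a henselian generator. It lies in $LK'$ for some finite Galois extension $K'$ of $K$, which is tamely ramified because $K$ is tame. Theorem \ref{descent} applies.
\end{proof}

Kuhlmann proves in \cite{K19} a version for separably tame fields as well. Our criterion gives it with one more approximation.

\begin{theo}[Kuhlmann]
Let $K$ be a henselian field whose finite separable extensions are all tamely ramified. Let $L/K$ be a separable immediate extension, finitely generated and of transcendence degree $1$. Then $L/K$ has a henselian generator.
\end{theo}

\begin{proof}
The extension $L\h/K$ is separable, so its finite subextensions are trivial as before. It is therefore regular, that is, linearly disjoint from $\Kb$. By Theorem \ref{descent} it suffices to find a henselian generator of $M/\Kb$ in $LK^{\mathrm{sep}}$.

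Let $t=\sum a_jf_j$ be any henselian generator of $M/\Kb$, with $a_j\in\Kb$ and $f_j\in L$. If $\delta f_j\neq0$, then $\abs{\delta f_j}\in\Gamma\cdot\abs{\delta t}^{m_j}$ for some integer $m_j$, and $m_j\geq1$ by Lemma \ref{new-value}. Moreover $\abs{\delta t}<\abs t\in\Gamma$ by \eqref{small}. So there is $\gamma\in\Gamma$ with $\abs{\delta f_j}\leq\gamma\abs{\delta t}$ for all $j$.

A non-trivially valued separably closed field is dense in its algebraic closure, so we can choose $a'_j\in K^{\mathrm{sep}}$ with $\abs{a_j-a'_j}<\gamma^{-1}$. Then $t'=\sum a'_jf_j$ satisfies $\abs{\delta t'-\delta t}<\abs{\delta t}$, and it is a henselian generator of $M/\Kb$ by Theorem \ref{criterion}(2).
\end{proof}

\end{document}
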